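# An elementary proof of Abbas's Reeb chord theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a Legendrian knot with nonzero Thurston–Bennequin number bound an embedded disk $D$ in a closed contact three-manifold. We show that there is either a Reeb chord with distinct endpoints or a contractible closed Reeb orbit, of length at most $\frac12\int_D|d\lambda|$. The constant is sharp. This contains a theorem of Abbas. The proof uses no holomorphic curves, Floer theory or gauge theory.

## 1. Introduction

Let $\lambda$ be a contact form on a closed three-manifold $M$, with contact structure $\xi=\ker\lambda$, Reeb field $X$ and Reeb flow $\phi_t$. A *chord* of length $T>0$ of a Legendrian knot $L$ is an orbit segment from $x\in L$ to $\phi_T(x)\in L$. If $L$ bounds an embedded disk $D$, put
$$\operatorname{vol}_\lambda(D)=\int_D|d\lambda|.$$
The Thurston–Bennequin number $\operatorname{tb}(L)$ is the intersection number of $D$ with a small push-off of $L$ transverse to $\xi$.

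**Theorem A** (Abbas [1]). *Suppose that $\xi$ is tight, that $\operatorname{tb}(L)=-1$, and that $L$ has rotation number $0$. If the infimum of the periods of contractible closed Reeb orbits exceeds $\operatorname{vol}_\lambda(D)$, then $L$ has a chord with distinct endpoints.*

We prove the following statement, which immediately implies Theorem A.

**Theorem B.** *Let $L$ be a Legendrian knot with $\operatorname{tb}(L)\neq0$ bounding an embedded disk $D\subset M$. Then there is a chord of $L$ with distinct endpoints, or a contractible closed Reeb orbit, of length at most $\frac12\operatorname{vol}_\lambda(D)$.*

The constant is sharp. On $S^3\subset\mathbb C^2$ with $\lambda=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$, all orbits have period $\pi$. The hemisphere $\{y_2=0,\ y_1\ge0\}$ has $\operatorname{vol}_\lambda=\pi$. Its boundary has $\operatorname{tb}=-1$ and shortest chord of length $\pi/2$.

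### Previous work

Abbas normalizes the characteristic foliation of $D$ following Eliashberg–Fraser [7]. He then fills by pseudoholomorphic strips, in the spirit of Hofer [9]. The asymptotic, Fredholm, compactness and intersection theory of these strips occupies three further papers [2].

Mohnke [12] proved Arnold's chord conjecture for the standard contact spheres, and Cieliebak [5] treated standard unknots using symplectic homology. Hutchings and Taubes [10] proved that every Legendrian knot in a closed contact three-manifold has a chord, using embedded contact homology and Seiberg–Witten theory. Their chord may be a closed orbit, so their theorem does not imply Theorem A.

Colin, Hryniewicz and Rechtman [6] obtain infinitely many chords when the flow has a Birkhoff section. Cant [4] obtains chords with distinct endpoints on boundaries of uniformly convex domains in $\mathbb R^4$. He also gives a convex example with a knot all of whose chords are closed.

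### What is new

To my knowledge, the proof below is the first proof of Theorem A without holomorphic curves. It also removes tightness and the condition on the rotation number, allows any nonzero $\operatorname{tb}$, halves the threshold on periods, and bounds the length of the chord. Its tools are transversality, plane topology, Stokes' theorem, the existence of shortest paths, and the area inequality for Lipschitz maps.

Some ideas are borrowed. The surface swept out by $L$ under the flow appears in [12]. Lemma 3 adapts Besicovitch's length–area argument [3], and the infimum in Lemma 5 is a variant of McShane's formula [11]. The strategy was suggested by the theorem of Eliashberg and Hofer [8] that trapped Reeb orbits force closed ones. No result from these papers is assumed.

### Outline

The pairs $(p,t)\in D\times\mathbb R$ with $\phi_t(p)\in L$ form curves along which $dt=-\lambda$. If Theorem B fails, one of them projects to an embedded ray in $D$ along which $t\to\infty$ (§2). One should picture a spiral. Over any annulus of small area we build a stack of graphs, of which this curve can meet at most one. Consequently $t$ can at most triple there, up to an additive constant (§§3–4). The pigeonhole principle then gives a small annulus in which $t$ quadruples (§5).

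All paths are Lipschitz. An *arc* is an injective or constant path, and a *geodesic* is a shortest path.

## 2. A ray in the disk

Suppose that Theorem B is false. Choose a metric on $M$ for which $X$ is a unit normal to $\xi$ and $d\lambda$ is the area form on $\xi$. Write $v_\xi$ for the $\xi$-component of a vector $v$. Fix $K>0$ with $|d\phi_t(v)|\le e^{K|t|}|v|$ for all $t$ and $v$.

Replace $M$ by its universal cover, and $D$, $L$ by a lift. There is now no closed orbit and no chord at all of length at most $\frac12\operatorname{vol}_\lambda(D)$. By compactness of the original manifold, the same holds for a slightly larger bound. Having first multiplied $\lambda$ by a suitable constant, we may therefore assume:

> **(H)** There is no closed orbit and no chord of length at most $\frac12$, and $\operatorname{vol}_\lambda(D)<1$.

Parametrize $D$ by an embedding $u$ of the closed unit disk $\mathbb D\subset\mathbb R^2$, and put
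$$F(p,t)=\phi_t(u(p)),\qquad \theta=u^*\lambda,\qquad\text{so that}\qquad F^*\lambda=\theta+dt.$$
After a $C^1$-small perturbation of $u$ fixing the boundary, $F$ is transverse to $L$ on $\operatorname{int}\mathbb D\times\mathbb R$, and (H) still holds. Put
$$m=\max\|du\|,\qquad a=\tfrac12\int_{\mathbb D}|d\theta|<\tfrac12 .$$
Since $\int_{\mathbb D}d\theta=\int_L\lambda=0$, the positive and negative parts of $d\theta$ each have mass $a$. Stokes' theorem gives
$$\Big|\int_J\theta\Big|\le a<\tfrac12\qquad\text{for every simple loop }J\subset\mathbb D.\tag{1}$$

**Lemma 1.** *There are an injective immersion $\gamma:[0,\infty)\to\operatorname{int}\mathbb D$ and a smooth function $\tau:[0,\infty)\to(0,\infty)$ such that*
$$F(\gamma(s),\tau(s))\in L,\qquad \dot\tau=-\theta(\dot\gamma),\qquad \tau(s)\to\infty\ \text{ as } s\to\infty .$$

*Proof.* Fix $\kappa>0$ with $a+2\kappa<\frac12$. By (H), the closed set $F^{-1}(L)$ misses $\partial\mathbb D\times(0,\frac12]$. Also, $\theta$ vanishes on vectors tangent to $\partial\mathbb D$. So a sufficiently thin collar $U=\{r_0<|p|<1\}$ has two properties:

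- $F^{-1}(L)$ misses $U\times[\kappa,\frac12]$;
- any two points of $U$ are joined by a smooth arc $\sigma\subset U$ with $\int_\sigma|\theta|<\kappa$.

The set $\Gamma=F^{-1}(L)\cap(\operatorname{int}\mathbb D\times\mathbb R)$ is an oriented one-manifold. Choose a small regular value $t_0\in(0,\kappa)$ of $t|_\Gamma$. The finite set $\Gamma\cap\{t=t_0\}$ corresponds to $D\cap\phi_{-t_0}(L)$. For small $t_0$ it lies over $U$, because $u$ is an embedding, and its signed count is $\pm\operatorname{tb}(L)\ne0$. Compact components of $\Gamma\cap\{t\ge t_0\}$ contribute zero to this count. Hence some component is a ray $(\gamma,\tau)$, properly embedded in $\operatorname{int}\mathbb D\times[t_0,\infty)$, with $\gamma(0)\in U$ and $\tau(0)=t_0$.

Since $L$ is Legendrian, $\dot\tau=-\theta(\dot\gamma)$. In particular $\gamma$ is an immersion. If it were not injective, some $\gamma|_{[s,s']}$ would be a simple loop. The ray is embedded, so (1) would give $0<|\tau(s')-\tau(s)|\le a$. The orbit of $u(\gamma(s))$ meets $L$ at both times $\tau(s)$ and $\tau(s')$, contrary to (H).

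Thus $\gamma$ is injective, and we also regard $\tau$ as a function on its image. Applying (1) again gives:

> **(J)** If an arc $\sigma\subset\mathbb D$ meets $\gamma([0,s])$ in finitely many points, then the values of $\tau$ at points consecutive along $\sigma$ differ by at most $a+\int_\sigma|\theta|$.

Indeed, the subarcs of $\sigma$ and $\gamma$ between two such points form a simple loop.

Suppose $\gamma(s)\in U$. Join $\gamma(0)$ to $\gamma(s)$ by an arc $\sigma\subset U$ transverse to $\gamma|_{[0,s]}$, with $\int_\sigma|\theta|<\kappa$. The values of $\tau$ met along $\sigma$ start below $\kappa$, avoid $[\kappa,\frac12]$, and jump by less than $a+\kappa<\frac12-\kappa$. Therefore $\tau(s)<\kappa$.

So the part of the ray over $U$ lies in $F^{-1}(L)\cap(\mathbb D\times[t_0,\kappa])$, a compact set missing $\partial\mathbb D\times\mathbb R$. Hence $\gamma$ stays in a compact subset of $\operatorname{int}\mathbb D$, and properness forces $\tau\to\infty$. ∎

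## 3. Two estimates

The first estimate is a quantitative form of (H).

**Lemma 2.** *For every $B>0$ there is $C(B)>0$ with the following property. Let $e$ be a path in $M$ that is closed or has both endpoints on $L$. If $|\int_e\lambda|\le\frac12$ and $\int_e|\lambda|\le B$, then*
$$\Big|\int_e\lambda\Big|\le C(B)\Big(\int|\dot e_\xi|\Big)^2 .$$

*Proof.* Let $e:[0,1]\to M$ run from $x$ to $y$. Put $f(r)=\int_0^r\lambda(\dot e)$ and $T=f(1)$. The path $\hat e(r)=\phi_{-f(r)}(e(r))$ has velocity $d\phi_{-f(r)}(\dot e_\xi)$. So it is tangent to $\xi$, runs from $x$ to $\phi_{-T}(y)$, and has length $l\le e^{KB}\int|\dot e_\xi|$.

Let $d_0$ be $0$ if $e$ is closed, and the distance from $x$ to $y$ along $L$ otherwise. There is a constant $C'$, independent of $e$, such that
$$|T|+d_0\le C'\operatorname{dist}(x,\phi_{-T}(y))\le C'l .$$
When $|T|+d_0$ is small, the first inequality holds because $X$ is nowhere zero and nowhere tangent to $L$. Otherwise it holds by compactness (modulo deck transformations), since by (H) the distance vanishes only when $|T|+d_0=0$.

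Close up $\hat e$ by the Reeb segment to $y$ and, if needed, the shorter arc of $L$ from $y$ to $x$. This loop has $\lambda$-integral $T$ and length at most $(1+C')l$. If $l$ is below a fixed positive constant, the loop bounds a cone of area $O(l^2)$ in a normal coordinate ball, and Stokes' theorem gives $|T|=O(l^2)$. For larger $l$ the same bound follows from $|T|\le\frac12$. ∎

The second estimate is two-dimensional. Let $R\subset\mathbb R^2$ be a compact disk or annulus with smooth boundary. Equip it with a continuous Riemannian metric, with length $\ell$ and intrinsic distance $d$. Let $\theta$ be any smooth one-form on $R$ whose integral over every simple loop is at most $\frac12$ in absolute value.

Given an arc $\beta\subset R$ and a path $e\subset R$ with endpoints on $\beta$, let $\Delta_\beta(e)$ be the integral of $\theta$ over the loop obtained by closing $e$ along $\beta$. This is additive under concatenation. Call $\beta$ *$A$-taut* if
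$$|\Delta_\beta(e)|\le A\,\ell(e)^2\qquad\text{for all such }e.$$

**Lemma 3.** *If $\beta$ is $A$-taut and $c$ is a geodesic with endpoints on $\beta$, then*
$$|\Delta_\beta(c)|\le\tfrac12+32A\operatorname{area}(R).$$

*Proof.* Parametrize $c$ by arclength, starting at $0$, and put $\delta(r)=d(c(r),\beta)$. This function is $1$-Lipschitz. We first show that if $\delta(r')=\delta(r'')=0$ and $r'\le r''$, then
$$\big|\Delta_\beta(c|_{[r',r'']})\big|\le32A\int_{r'}^{r''}\delta .\tag{2}$$
For this step, regard $c$ as constant after time $r''$. Fix $\nu>0$ and set $r_0=r'$, $d_i=\delta(r_i)+\nu$ and $r_{i+1}=r_i+d_i$. Stop at the first $r_n\ge r''$; then $r_n\le r''+\nu$.

Join each $c(r_i)$ to $\beta$ by a shortest path. Two consecutive such paths and $c|_{[r_i,r_{i+1}]}$ form a path $e_i$ with endpoints on $\beta$, of length at most $\delta(r_i)+d_i+\delta(r_{i+1})\le4d_i$. The Lipschitz property gives $d_i^2\le2\int_{r_i}^{r_{i+1}}(\delta+\nu)$. Hence
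$$\big|\Delta_\beta(c|_{[r',r'']})\big|=\Big|\sum_i\Delta_\beta(e_i)\Big|\le16A\sum_i d_i^2\le32A\int_{r'}^{r''+\nu}(\delta+\nu).$$
Letting $\nu\to0$ proves (2).

Now consider the map
$$\Phi:R\to\mathbb R^2,\qquad \Phi(p)=\big(d(c(0),p),\ d(p,\beta)\big).$$
Both components are $1$-Lipschitz, so $\Phi(R)$ has area at most $\operatorname{area}(R)$. The map sends $c$ to the graph of $\delta$ and $\beta$ into the horizontal axis.

For each component $I$ of $\{\delta>0\}$, closing $c|_{\bar I}$ along $\beta$ gives a simple loop $J_I$. Put $W_I=\{(r,y):r\in I,\ 0<y<\delta(r)\}$. The loop $\Phi(J_I)$ has winding number $\pm1$ about points of $W_I$, and $0$ about points of $W_{I'}$ for $I'\ne I$.

Suppose that $\Phi$ omitted points $z\in W_I$ and $z'\in W_{I'}$ with $I\ne I'$. Then $H_1(R)$ would surject onto $H_1(\mathbb R^2\setminus\{z,z'\})=\mathbb Z^2$, which is impossible. So $\Phi(R)$ contains every $W_I$ with at most one exception $W_{I_0}$, and the integral of $\delta$ outside $I_0$ is at most $\operatorname{area}(R)$.

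Apply (2) before and after $I_0$, and use $|\int_{J_{I_0}}\theta|\le\frac12$. If there is no exception, apply (2) to all of $c$. ∎

## 4. The ray in a small annulus

We return to the setting of §2.

**Proposition.** *There are constants $\varepsilon,C_1>0$ with the following property. Let $R\subset\mathbb D$ be a smoothly bounded compact disk or annulus of Euclidean area at most $\varepsilon$. Suppose that $p$ and $q$ are joined in $R$ both by a subarc of $\gamma$ and by a path of Euclidean length at most $3$. Then*
$$\tau(q)\le3\tau(p)+C_1 .$$

With $C(\cdot)$ from Lemma 2, fix the constants in this order:
$$E=e^{17K},\qquad Q=4E^2,\qquad A=C(4E+14),\qquad \eta=4E\sqrt A,$$
$$A'=(1+Q)^2A,\qquad \varepsilon=\frac1{64A'(1+m^2)} .$$
Let $R$ be as in the Proposition.

### Good functions

A Lipschitz function $h:R\to\mathbb R$ defines a continuous Riemannian metric on $R$ by
$$|v|_h^2=\big|d\phi_{h(p)}(du(v))_\xi\big|^2+e^{-2K|h(p)|}|v|^2,\qquad v\in T_pR .$$
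The second term serves only to make the metric nondegenerate. Write $\ell_h$ for its length. By the choice of $K$,
$$|v|_{h'}\le e^{K|h'(p)-h(p)|}\,|v|_h .\tag{3}$$

The area of this metric is small, however large $h$ is. Let $G$ be the matrix of the first term and $\nu=e^{-K|h(p)|}$. The flow preserves area in $\xi$, so $\det G\le m^4$. Also $\nu^2\operatorname{tr}G\le2m^2$. Hence $\det(G+\nu^2I)\le(1+m^2)^2$, and $\operatorname{area}_h(R)\le(1+m^2)\varepsilon$. Lemma 3 therefore gives, in each of these metrics,
$$\Big|\int_\beta\theta-\int_c\theta\Big|\le1\quad\text{if $\beta$ is $A'$-taut and $c$ is a geodesic with the same endpoints.}\tag{4}$$

For any function $h$ and any path $c$ from $p$ to $q$, put
$$\omega_h(c)=\int_c\theta+h(q)-h(p).$$
For Lipschitz $h$, this is the integral of $\lambda$ over the *lift* $e=F(c,h\circ c)$, and $\int|\dot e_\xi|\le\ell_h(c)$.

A *$Q$-arc* is an arc each of whose subarcs has length at most $Q$ times the distance between its endpoints. Call a Lipschitz function $h$ **good** if:

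- **(G1)** $|\omega_h(c)|\le\eta\,\ell_h(c)$ for every path $c$ in $R$;
- **(G2)** any two points of $R$ are joined by a $Q$-arc $c$ for $|\cdot|_h$ with $|\omega_h(c)|\le5$.

Call $h$ **very good** if these conditions hold with $\eta/2$, $Q/2$, $4$ in place of $\eta$, $Q$, $5$.

**Lemma 4.** *Let $h$ be good. In the metric $|\cdot|_h$:*

*(a) every loop $c$ in $R$ satisfies $|\int_c\theta|\le A\,\ell_h(c)^2$ and $|\int_c\theta|\le\sqrt A\,\ell_h(c)$;*

*(b) every $Q$-arc is $A'$-taut;*

*(c) every subarc $\beta\subset R$ of $\gamma$ on which $|\tau-h|\le7$ is $A$-taut, hence $A'$-taut.*

*Proof.* (a) First let $c$ be simple, with $\ell=\ell_h(c)$. If $A\ell^2\ge1$, both bounds follow from (1). Otherwise (G1), applied to subpaths, shows that the lift of $c$ has $\int|\lambda|\le\eta\ell\le4E$. By (1) and Lemma 2, $|\int_c\theta|\le A\ell^2\le\sqrt A\,\ell$.

A loop with finitely many self-intersections decomposes into simple loops, and both bounds follow by summation. Any loop is approximated by such loops, with convergence of the length and of the integral.

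(b) Closing a path $e$ along a $Q$-arc gives a loop of length at most $(1+Q)\ell_h(e)$. Apply (a).

(c) We must show $|\Delta_\beta(e)|\le A\,\ell_h(e)^2$. By approximation, assume that $e$ has finitely many self-intersections and meets $\beta$ finitely often. Cut $e$ at its points on $\beta$, and remove simple loops from the pieces using (a). This reduces us to an arc $e$ meeting $\beta$ only at its endpoints $p$ and $q$. Then $|\Delta_\beta(e)|\le\frac12$ by (1), so we may assume $A\,\ell_h(e)^2<1$.

Extend the lift of $e$ at both ends, by Reeb segments of length at most $7$, to the points $F(p,\tau(p))$ and $F(q,\tau(q))$ of $L$. The resulting path has $\int|\lambda|\le4E+14$. Its $\lambda$-integral is $\int_e\theta+\tau(q)-\tau(p)=\Delta_\beta(e)$. Apply Lemma 2. ∎

The key step is that a bounded correction improves a good function enough to let it be pushed a definite time along the flow.

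**Lemma 5.** *If $h$ is good, there is a function $k$ with $|k-h|\le5$ such that $k+t$ is very good for every constant $t\in[-12,12]$.*

*Proof.* Lengths and geodesics refer to $|\cdot|_h$. Fix $o\in R$. For each $p$ choose a geodesic $c_p$ from $o$ to $p$, and put $H(p)=-\int_{c_p}\theta$. The function $H$ need not be continuous.

Let $c$ be a geodesic from $p$ to $q$. Let $w$ be a point of $c$ nearest to $o$. For $x\in c_w$ and $y\in c$ we have $d(x,w)\le d(x,y)$, and hence $d(x,w)+d(w,y)\le3d(x,y)$. So $c_w$, continued along $c$ to either $p$ or $q$, is a $3$-arc. Compare these two arcs with $c_p$ and $c_q$, using Lemma 4(b) and (4). This gives
$$|\omega_H(c)|\le2\qquad\text{for every geodesic }c .\tag{5}$$
An arbitrary path $c$ can be closed by a geodesic to a loop of length at most $2\ell_h(c)$. By Lemma 4(a),
$$|\omega_H(c)|\le2+2\sqrt A\,\ell_h(c)\qquad\text{for every path }c.\tag{6}$$

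Define
$$k(q)=\inf\Big\{H(p)-\int_c\theta+2\sqrt A\,\ell_h(c)\ :\ p\in R,\ c\text{ a path from $p$ to $q$}\Big\}.$$
Constant paths and (6) give $H-2\le k\le H$. Appending a path $c$ to the competitors gives $\omega_k(c)\le2\sqrt A\,\ell_h(c)$. Reversing $c$, and using (5), we obtain
$$|\omega_k(c)|\le2\sqrt A\,\ell_h(c)\ \text{ for all paths},\qquad|\omega_k(c)|\le4\ \text{ for all geodesics}.\tag{7}$$
In particular $k$ is Lipschitz.

Join any $p$ and $q$ by a geodesic $c$ and by an arc $\beta$ as in (G2). By Lemma 4(b) and (4),
$$|(k-h)(q)-(k-h)(p)|\le|\omega_k(c)|+|\omega_h(\beta)|+\Big|\int_\beta\theta-\int_c\theta\Big|\le4+5+1 .$$
After adding a constant to $k$, which preserves (7), we have $|k-h|\le5$.

For $|t|\le12$ we have $|k+t-h|\le17$. By (3), the norms $|\cdot|_{k+t}$ and $|\cdot|_h$ differ by a factor of at most $E$. So geodesics for $|\cdot|_h$ are $E^2$-arcs for $|\cdot|_{k+t}$. Since $\omega_{k+t}=\omega_k$, $2E\sqrt A=\eta/2$ and $E^2\le Q/2$, (7) shows that $k+t$ is very good. ∎

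### Ladders

A **ladder** is a sequence $(h_n)_{n\in\mathbb Z}$ of very good functions with
$$7\le h_{n+1}-h_n\le17 .$$
If a good function exists, then repeated use of Lemma 5 with $t=\pm12$ produces a ladder. Given a ladder, let $N(p,t)$ be the integer $n$ with $h_n(p)\le t<h_{n+1}(p)$.

Put $C_0=m+\eta(me^{7K}+1)$. If $p$ and $q$ are joined in $R$ by a path of Euclidean length $l$, then
$$|N(p,0)-N(q,0)|\le C_0l+1 .\tag{8}$$
Indeed, along any subpath on which $|h_n|\le7$, (G1) shows that $h_n$ changes by at most $C_0$ times the Euclidean length. So zeros of different $h_n$ are at least $7/C_0$ apart along the path. By the intermediate value theorem, at least $|N(p,0)-N(q,0)|$ of the $h_n$ vanish on it. This proves (8).

**Lemma 6.** *A ladder exists.*

*Proof.* Keep $R$ fixed and replace $u$ by $u_\mu(p)=u(\mu p)$, for $0\le\mu\le1$. Then $\|du_\mu\|\le m$, and $\theta_\mu=u_\mu^*\lambda$ satisfies (1). These are the only properties of $u$ used in (3), (4), Lemma 4(a,b), Lemma 5 and (8). So these statements hold for every $\mu$, with the same constants. For $\mu=0$ we have $\theta_0=0$, and $h=0$ is good.

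Suppose a good function, and hence a ladder, exists for some $\mu$. Let $l_R$ be the intrinsic Euclidean diameter of $R$. Fix $o\in R$ and take $h=h_{N(o,0)}$. This function is very good, and (8) gives
$$|h|\le B_R:=17(C_0l_R+2),$$
a bound independent of $\mu$. Its arcs in (G2) therefore have $\ell_h$-length at most $Q(me^{KB_R}+1)l_R$.

The form $\theta_\mu$ and the positive definite norm $|\cdot|_h$ at $p$ depend continuously on $(\mu,p,h(p))$, which ranges in the compact set $[0,1]\times R\times[-B_R,B_R]$. So, given $\kappa>0$, there is $\rho>0$, independent of $\mu$ and $h$, with the following property. Changing $\mu$ by at most $\rho$ changes $|v|_h$ by a factor of at most $1+\kappa$, and changes $\theta_\mu(v)$ by at most $\kappa|v|_h$.

For $\kappa$ small enough in terms of $\eta$ and the length bound above, the very good function $h$ remains good after such a change. Finitely many steps of size at most $\rho$ lead from $\mu=0$ to $\mu=1$. ∎

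### Proof of the Proposition

Take a ladder, and let $\gamma'\subset R$ be the subarc of $\gamma$ joining $p$ and $q$. Suppose that $h_n=\tau$ at some point of $\gamma'$. We claim that $|h_n-\tau|<7$ on all of $\gamma'$.

Otherwise there is a subarc $\beta$ on which $|h_n-\tau|\le7$, with value $0$ at one end and $7$ at the other. Since $d\tau=-\theta$ along $\gamma$, this means $|\omega_{h_n}(\beta)|=7$. As $h_n$ is very good, the endpoints of $\beta$ are also joined by a $Q$-arc $\beta'$ with $|\omega_{h_n}(\beta')|\le4$. Both arcs are $A'$-taut by Lemma 4. Comparing each with a geodesic by (4) gives $|\omega_{h_n}(\beta)|\le4+1+1$, a contradiction.

So at most one $h_n$ meets $\tau$ along $\gamma'$, and
$$|N(p,\tau(p))-N(q,\tau(q))|\le1.$$
For $x\in\{p,q\}$ put $j(x)=N(x,\tau(x))-N(x,0)$. The last inequality and (8) give $j(q)\le j(p)+3C_0+2$. The spacing of the ladder gives $7(j(x)-1)\le\tau(x)\le17(j(x)+1)$. Hence
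$$\tau(q)\le\tfrac{17}{7}\,\tau(p)+17(3C_0+4).$$
This proves the Proposition with $C_1=17(3C_0+4)$. ∎

## 5. Proof of Theorem B

We find a small disk or annulus that violates the Proposition.

Put $b=1+3m$. For large $T$, let $I(T)$ be the smallest interval containing $\{s:T-b\le\tau(s)\le4T+b\}$. Since $\tau\to\infty$, this interval is compact, and its left endpoint tends to infinity with $T$.

Fix an integer $n\ge2$ with $\pi/(n-1)<\varepsilon$. Choose $T_1<\dots<T_n$, all larger than $C_1$ and $\tau(0)$, such that the intervals $I_i=I(T_i)$ are pairwise disjoint and do not contain $0$. Choose $s^*$ beyond all of them with $\tau(s^*)>4T_n$, and put $\gamma^*=\gamma([0,s^*])$.

Perturb the straight segment from $\gamma(0)$ to $\gamma(s^*)$, keeping its endpoints, to a smooth arc $\sigma\subset\operatorname{int}\mathbb D$ of length at most $3$ that is transverse to $\gamma^*$. Order the finite set $\sigma\cap\gamma^*$ along $\sigma$. By (J), consecutive values of $\tau$ differ by at most $b$.

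Let $q_i$ be the first of these points with $\tau\ge4T_i$, and let $p_i$ be the last one before $q_i$ with $\tau\le T_i$. Let $\sigma_i$ be the subarc of $\sigma$ between them. All values of $\tau$ on $\sigma_i\cap\gamma^*$ lie in $[T_i-b,\,4T_i+b]$. Hence
$$G_i=\sigma_i\cup\gamma(I_i)$$
is a finite connected plane graph with $G_i\cap\gamma^*=\gamma(I_i)$. These graphs are pairwise disjoint. Indeed, if $\sigma_i$ met $\sigma_j$, then one would contain an endpoint of the other, and that point would lie in $\gamma(I_i)\cap\gamma(I_j)$.

Work in $S^2=\mathbb R^2\cup\{\infty\}$. Let $\widehat G_i$ be the union of $G_i$ and all its faces that contain neither $\gamma(0)$ nor $\gamma(s^*)$. For $j\ne i$, the graph $G_j$ is joined to one of these two points by a subarc of $\gamma^*$ avoiding $G_i$. So $G_j$ misses $\widehat G_i$. The connected set $\widehat G_i$ therefore lies in a single face of $G_j$. That face contains $G_i$, which by symmetry misses $\widehat G_j$, so it is not one of the faces added to $G_j$. Thus the sets $\widehat G_i$ are pairwise disjoint.

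At most one of them contains $\infty$, and the others lie in $\operatorname{int}\mathbb D$. So some $\widehat G_i\subset\operatorname{int}\mathbb D$ has area at most $\pi/(n-1)<\varepsilon$. It is a connected graph with all but at most two faces filled in. A thin regular neighbourhood $R$ of it is therefore a smoothly bounded disk or annulus in $\mathbb D$ of area less than $\varepsilon$.

The points $p_i$ and $q_i$ are joined in $R$ both by a subarc of $\gamma$ and by $\sigma_i$. The Proposition gives
$$4T_i\le\tau(q_i)\le3\tau(p_i)+C_1\le3T_i+C_1,$$
contradicting $T_i>C_1$. This proves Theorem B.

Under the hypotheses of Theorem A there is no contractible closed orbit of period at most $\frac12\operatorname{vol}_\lambda(D)$. So Theorem B gives a chord with distinct endpoints, which proves Theorem A. ∎
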